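\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ht}{\mathbb{H}^3}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{{\rm PSL}(2,\mathbb{C})}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\ad}{{\rm ad}}

\begin{document}

\title[A short proof of the Canary--Magid theorem]{Dynamics on relative character varieties: a short proof of the Canary--Magid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canary and Magid found a domain of discontinuity for $\Out(\pi_1(M))$, larger than the interior of $AH(M)$, in the relative character variety of a hyperbolizable 3-manifold $M$ with incompressible boundary other than an interval bundle. We give a short proof of their theorem which needs no decomposition of $\Out(\pi_1(M))$.
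\end{abstract}

\maketitle

\section{Introduction}

We consider a compact, orientable, hyperbolizable 3-manifold $M$ and the action of $\Out(\pi_1(M))$, by precomposition, on
$$X_T(M)={\rm Hom}_T(\pi_1(M),\PSL)/\!/\PSL.$$
The subscript indicates that elements of rank two free abelian subgroups must have parabolic or trivial image. The discrete, faithful representations form a subset $AH(M)$ of $X_T(M)$, whose interior is the classical domain of discontinuity for the action. Our purpose is to give a short proof of the main theorem of Canary and Magid \cite[Theorem 1.1]{canary-magid}, which enlarges this domain.

\begin{theorem}
\label{main}
Suppose that $M$ is a compact, orientable, hyperbolizable $3$-manifold, that $\partial M$ is non-empty and incompressible, and that $M$ is not an interval bundle. Then $\Out(\pi_1(M))$ acts properly discontinuously on an open invariant set $W(M)\subset X_T(M)$ which strictly contains ${\rm int}(AH(M))$. Unless $\partial M$ is a union of tori, $W(M)$ contains a point of $\partial AH(M)$.
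\end{theorem}

The proviso in the last sentence is not written in \cite{canary-magid}, but it is necessary. If $\partial M$ is a union of tori, then Mostow--Prasad rigidity and local rigidity (see \cite[Chapter 8]{kapovich}) show that $AH(M)$ consists of finitely many isolated points of $X_T(M)$. In that case $\partial AH(M)$ is empty, so no set can meet it.

\medskip\noindent
{\bf Historical overview:}
Minsky \cite{minsky} found a domain of this kind for handlebodies, and Lee \cite{lee,lee-comp} did so for twisted interval bundles and compression bodies. For recent extensions of their method, see Remfort-Aurat \cite{remfort} and Minsky--Wang \cite{minsky-wang}.

Canary and Storm \cite{canary-storm} proved Theorem \ref{main} when $\partial M$ contains no tori. The idea of testing a representation on subgroups supplied by the characteristic submanifold is theirs. Canary and Magid \cite{canary-magid} extended the argument to the general case. They express a finite index subgroup of $\Out(\pi_1(M))$ as an extension built from mapping class groups, Dehn twists and sweeps. They then use Klein combination to construct ``registering'' subgroups which detect the kernel. Their boundary points come from the Tameness and Covering Theorems.

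The work closest to ours is that of Canary, Lee and Stover \cite{CLS} on one-ended hyperbolic groups. Our domain is the analogue, in the presence of cusps, of their set of strongly amalgam Anosov representations. Their proof of proper discontinuity also passes through an exact sequence and registering subgroups.

What is new here is a direct proof of proper discontinuity, which uses neither of these and treats solid tori and thickened tori alike. The results we quote are classical and are stated in section \ref{background}. Our domain may be smaller than the one in \cite{canary-magid}, and a closing remark explains how to enlarge it.

\medskip\noindent
{\bf Outline of argument:}
The characteristic submanifold gives an action of $\pi_1(M)$ on a tree. We ask that a representation be geometrically finite, with no accidental parabolics, on the non-abelian vertex groups and on the centralizers of the edge groups. In section \ref{domain} we find such a representation in $\partial AH(M)$ by pinching one curve which fixes no vertex. Boundary points are also obtained by pinching in \cite{minsky}.

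Suppose that automorphisms $\alpha_n$ violate proper discontinuity. The lemmas of section \ref{pieces} let us assume that $\alpha_n$ acts on each non-abelian vertex group as conjugation by some element $c_n(v)$. In section \ref{proof} we observe that the ratio of two neighboring conjugators lies in the centralizer of an edge group and has bounded image in $\PSL$. It therefore takes only finitely many values. These ratios determine the outer class of $\alpha_n$, which gives a contradiction.

\section{Background}\label{background}

From now on $M$ is as in Theorem \ref{main}, $G=\pi_1(M)$, and $T$ is the union of the tori in $\partial M$. We write $R(M)={\rm Hom}_T(G,\PSL)$ and $\ad(h)(x)=hxh^{-1}$, and we fix a point $o\in\Ht$.

\subsection{Kleinian groups and character varieties}

The group $G$ is a torsion-free Kleinian group. It is non-abelian, because the ball, the solid torus and the thickened torus are interval bundles. The centralizer $Z(x)$ of a non-trivial element $x\in G$ is the unique maximal abelian subgroup containing $x$. It is isomorphic to $\Z$ or $\Z^2$ and is its own normalizer. In particular, non-abelian subgroups have trivial centralizer. We call $x$ {\em toroidal} if $Z(x)\cong\Z^2$.

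A representation is {\em irreducible} if it fixes no point of $\rs$. A discrete, faithful representation of a non-abelian subgroup of $G$ is irreducible. The quotient map $R(M)\to X_T(M)$ is open on the open set of irreducible representations, and its fiber through such a representation is a single conjugacy class (see \cite[Section 1]{johnson-millson} or \cite[Section 4.3]{kapovich}). Hence, if $\rho$ is irreducible, a sequence converging to $[\rho]$ lifts to a sequence converging to $\rho$.

A geometrically finite group has only finitely many conjugacy classes of loxodromic elements with translation length below a given bound, since the non-cuspidal part of its convex core is compact. We also need the following three results.

\medskip\noindent
{\bf Marden's Stability Theorem:} (\cite[Section 9]{marden})
{\em Let $\tau:H\to\PSL$ be a discrete, faithful, geometrically finite representation of a torsion-free non-abelian group. Suppose that $\tau_n\to\tau$ and that $\tau_n(h)$ is parabolic or trivial whenever $\tau(h)$ is parabolic. Then, for large $n$, $\tau_n$ is discrete, faithful and geometrically finite, with the same parabolic elements as $\tau$. Moreover, for large $n$ there are uniformly bilipschitz homeomorphisms $F_n$ of $\Ht$ such that $F_n\circ\tau_n(h)=\tau(h)\circ F_n$ for all $h\in H$.}

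\medskip

Marden's conjugacies are uniformly quasiconformal maps of $\rs$. For their bilipschitz extension to $\Ht$, see \cite[Proposition 7.2.6]{CM}.

\medskip\noindent
{\bf Sullivan's Theorem:} (\cite{sullivan})
{\em If $[\rho]\in{\rm int}(AH(M))$, then $\rho$ is geometrically finite and sends only toroidal elements to parabolics.}

\medskip\noindent
{\bf Thurston's Subgroup Theorem:} (\cite[Proposition 7.1]{morgan})
{\em Finitely generated subgroups of a geometrically finite Kleinian group of infinite covolume are geometrically finite.}

\medskip

If $\partial M\ne T$, then $\chi(M)<0$, so every discrete, faithful representation of $G$ has infinite covolume.

\subsection{The characteristic submanifold}

Let $A$ be an annulus. A $\pi_1$-injective map $(A,\partial A)\to(M,\partial M)$ is {\em essential} if it cannot be homotoped into $\partial M$ relative to $\partial A$. Since $M$ is aspherical and $\partial M$ is incompressible, this holds exactly when a lift to the universal cover $\widetilde M$ joins two different components of $\partial\widetilde M$.

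We use the characteristic submanifold $\Sigma\subset M$ of Jaco--Shalen \cite{JS} and Johannson \cite{johannson}, omitting components which are merely collars of boundary tori (see also \cite[Section 11]{morgan} or \cite[Chapter 5]{CM}). Its components are interval bundles, solid tori and thickened tori. Its frontier $Fr(\Sigma)$ is a finite union of disjoint essential annuli, and every essential map of an annulus is homotopic into $\Sigma$. Our hypotheses exclude $\Sigma=M$, so $Fr(\Sigma)$ is empty only if $\Sigma$ is.

\medskip\noindent
{\bf Johannson's Theorem:} (\cite[Theorem 24.2, Proposition 27.1]{johannson})
{\em Every homotopy equivalence $M\to M$ is homotopic to a map which restricts to a homotopy equivalence of $\Sigma$ and to a homeomorphism of the pair $(\overline{M-\Sigma},Fr(\Sigma))$. If $\Sigma$ is empty, then $\Out(G)$ is finite.}

\subsection{Pared manifolds and the Hyperbolization Theorem}

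Let $P\subset\partial M$ be a disjoint union of incompressible annuli and tori. The pair $(M,P)$ is {\em pared} if
\begin{enumerate}
\item[(P1)] every non-cyclic abelian subgroup of $G$ is conjugate into the fundamental group of a component of $P$, and
\item[(P2)] every $\pi_1$-injective map $(A,\partial A)\to(M,P)$ is homotopic, as a map of pairs, into $P$.
\end{enumerate}
The pair $(M,T)$ is pared, since the components of $T$ correspond to the rank two cusps of a hyperbolic structure. Thus no essential annulus has both ends in $T$. In particular, if $\Sigma\neq\emptyset$, then $Fr(\Sigma)$ meets $\partial M-T$.

\medskip\noindent
{\bf Thurston's Hyperbolization Theorem:} (\cite[Theorem B$'$]{morgan})
{\em If $(M,P)$ is pared, then $G$ has a discrete, faithful, geometrically finite representation under which a non-trivial element is parabolic exactly when it is freely homotopic into $P$.}

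\section{Pieces and stable restrictions}\label{pieces}

In this section, we assume that $\Sigma\ne\emptyset$ and introduce the subgroups on which representations will be tested.

The preimage of $Fr(\Sigma)$ in $\widetilde M$ is a union of disjoint strips, and $G$ acts on the dual tree $Y$. The edge groups are infinite cyclic. The vertex groups $G_v$ are the conjugates of the fundamental groups of the components of $\Sigma$ and $\overline{M-\Sigma}$. We call a vertex {\em non-abelian} if its group is non-abelian. Two distinct non-abelian vertices are {\em neighbors} if no other non-abelian vertex lies between them.

A {\em piece} is a subgroup of $G$ which is either a non-abelian vertex group or the centralizer of an edge group.

\begin{lemma}
\label{tree}
The pieces are finitely generated, form finitely many conjugacy classes, and are permuted by $\Aut(G)$. There is at least one non-abelian vertex. If $v$ and $w$ are neighbors, then some abelian piece meets both $G_v$ and $G_w$ non-trivially.
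\end{lemma}

\begin{proof}
Every automorphism of $G$ is induced by a homotopy equivalence, so the first sentence follows from the compactness of $M$ and Johannson's Theorem.

If two edges meet at an abelian vertex, then their groups commute and so have the same centralizer. Thus all the edges between two neighbors have the same centralizer, which is the required piece. If every vertex were abelian, all edges would have the same centralizer. This abelian subgroup would be both normal and its own normalizer, which is impossible as $G$ is non-abelian.
\end{proof}

We say that $\rho\in R(M)$ is {\em stable} on a piece $H$ if $\rho|_H$ is discrete, faithful and geometrically finite, and every $h\in H$ with $\rho(h)$ parabolic is toroidal in $G$.

\begin{lemma}
\label{stable}
Suppose that $\rho_n\to\rho$ in $R(M)$ and that $\rho$ is stable on a piece $H$.
\begin{enumerate}
\item For large $n$, $\rho_n$ is stable on $H$.
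\item If $H$ is abelian, $z_n\in H$, and $\{\rho_n(z_n)\}$ is bounded, then $\{z_n\}$ takes finitely many values.
\item If $H$ is non-abelian, $k_n\in\PSL$, and $\{k_n\rho_nk_n^{-1}\}$ converges on $H$, then $\{k_n\}$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H=\langle z\rangle$, then $z$ is not toroidal, so $\rho(z)$ is loxodromic. There is then $\epsilon>0$ such that, for large $n$, each $\rho_n(z^p)$ has translation length at least $\epsilon|p|$. This gives (1) and (2).

If $H\cong\Z^2$, then for large $n$ the images of its two generators are commuting parabolics, whose common fixed point converges. After conjugating by a convergent sequence, they are translations of $\mathbb C$ by $a_n$ and $b_n$, and the limits of $a_n$ and $b_n$ are linearly independent over $\mathbb R$. So there is $\epsilon>0$ with $|pa_n+qb_n|\ge\epsilon(|p|+|q|)$ for all $p,q\in\Z$ and all large $n$. This again gives (1) and (2).

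If $H$ is non-abelian, then (1) follows from Marden's Stability Theorem, which applies because $\rho_n$ sends toroidal elements to parabolic or trivial ones. If (3) fails, then a subsequence of $p_n=k_n^{-1}(o)$ converges to some $\xi\in\rs$. For each $h\in H$ the distances $d(\rho_n(h)p_n,p_n)$ are bounded, so $\rho(h)$ fixes $\xi$. This contradicts the irreducibility of $\rho|_H$.
\end{proof}

The next lemma is a form of the classical argument for proper discontinuity on Teichm\"uller space (compare \cite[Section 3]{survey} and \cite[Lemma 6.1]{canary-magid}).

\begin{lemma}
\label{vertex}
Suppose that $\rho_n\to\rho$ in $R(M)$ and that $\rho$ is stable on every piece. Suppose that $\alpha_n\in\Aut(G)$, $g_n\in\PSL$, and
$$\sigma_n=g_n(\rho_n\circ\alpha_n)g_n^{-1}$$
converges. If $V$ is a non-abelian piece, then, along a subsequence, the maps $\alpha_n|_V$ differ from one another by inner automorphisms of $G$.
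\end{lemma}

\begin{proof}
We are free to compose $\alpha_n$ with inner automorphisms, since replacing $(\alpha_n,g_n)$ by $(\ad(h_n)\circ\alpha_n,\,g_n\rho_n(h_n)^{-1})$ does not change $\sigma_n$. By Lemma \ref{tree}, we may therefore pass to a subsequence and assume that $\alpha_n(V)$ is a fixed piece $V'$.

Marden's Stability Theorem gives $L$-bilipschitz maps $F_n$ conjugating $\rho_n|_{V'}$ to $\rho|_{V'}$. Put $y_n=F_n(g_n^{-1}(o))$. For each $x\in V$, the distance
\begin{equation}
\label{displacement}
d\big(\rho(\alpha_n(x))y_n,\,y_n\big)
\end{equation}
is at most $L\,d(\sigma_n(x)o,o)$, and so is bounded in $n$. It is unchanged if we replace $(\alpha_n,y_n)$ by $(\ad(h_n)\circ\alpha_n,\,\rho(h_n)y_n)$ with $h_n\in V'$. We make two such replacements.

Choose $x_0\in V$ with $\rho(x_0)$ loxodromic. Neither $x_0$ nor $\alpha_n(x_0)$ is toroidal, so the elements $\rho(\alpha_n(x_0))$ are loxodromic. Their translation lengths are bounded, so they lie in finitely many conjugacy classes of $\rho(V')$. After a first replacement and passage to a subsequence, $\alpha_n(x_0)$ is a fixed element $x_1$. The bound on \eqref{displacement} now keeps $y_n$ within bounded distance of the axis of $\rho(x_1)$. After a second replacement, using powers of $x_1$, the sequence $\{y_n\}$ is bounded.

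It follows that $\{\rho(\alpha_n(x))\}$ is bounded for each $x\in V$. Since $\rho|_{V'}$ is discrete and faithful, $\{\alpha_n(x)\}$ takes finitely many values. As $V$ is finitely generated, $\alpha_n|_V$ is constant along a subsequence.
\end{proof}

\section{The domain of discontinuity}\label{domain}

We can now define $W(M)$ and establish all of its properties other than proper discontinuity.

\begin{defn}
If $\Sigma\ne\emptyset$, then $W(M)$ is the image in $X_T(M)$ of the set of representations which are stable on every piece. If $\Sigma=\emptyset$, we agree that there are no pieces, and $W(M)=X_T(M)$.
\end{defn}

\begin{prop}
\label{structure of W}
Let $M$ be as in Theorem \ref{main}. Then
\begin{enumerate}
\item $W(M)$ is open and $\Out(G)$-invariant,
\item $W(M)$ contains ${\rm int}(AH(M))$,
\item if $\partial M\ne T$, then $W(M)$ contains a point of $AH(M)-{\rm int}(AH(M))$, and
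\item $W(M)\ne{\rm int}(AH(M))$.
\end{enumerate}
\end{prop}

The point in (3) will come from pinching the following curve.

\begin{lemma}
\label{curve}
If $\partial M\ne T$, then there is an essential simple closed curve $\gamma\subset\partial M-T$, with annular neighborhood $N$, such that $(M,T\cup N)$ is pared, $\gamma$ is not toroidal, and no non-trivial power of $\gamma$ is conjugate into a piece.
\end{lemma}

\begin{proof}
If $\Sigma=\emptyset$, let $\gamma$ be any essential simple closed curve on a component $S$ of $\partial M-T$.

Otherwise, choose a component $S$ of $\partial M-T$ which meets $Fr(\Sigma)$. Let $\gamma\subset S$ be a simple closed curve which has positive intersection number with the multicurve $S\cap Fr(\Sigma)$ and meets it minimally. Lift $\gamma$ to a line $\tilde\gamma$ in a component $\widetilde S$ of $\partial\widetilde M$. Each strip over $Fr(\Sigma)$ meets $\widetilde S$ in at most one line, because the frontier annuli are essential. By minimality, $\tilde\gamma$ crosses such a line at most once (see \cite[Section 1.2]{farb-margalit}). So $\tilde\gamma$ traces out a bi-infinite path in $Y$ which repeats no edge, and $\gamma$ translates along it. Hence no non-trivial power of $\gamma$ fixes a vertex of $Y$.

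In either case, no non-trivial power of $\gamma$ is homotopic into $\Sigma$. A $\pi_1$-injective map $(A,\partial A)\to(M,T\cup N)$ with an end in $N$ is therefore inessential, so it can be homotoped into $S$ relative to $\partial A$. Both of its ends then lie in $N$. Since $\pi_1(N)$ is malnormal in $\pi_1(S)$, it can be homotoped further into $N$. As $(M,T)$ is pared, this shows that $(M,T\cup N)$ is pared. It also shows that $\gamma$ is not homotopic into $T$, so neither $\gamma$ nor any of its powers is toroidal.

Finally, a piece is a vertex group, or has rank two, or is cyclic and contains an edge group with finite index. Thus each of its non-trivial elements is toroidal or has a non-trivial power fixing a vertex. No conjugate of a non-trivial power of $\gamma$ has either property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure of W}]
Parts (1) and (2) are trivial if $\Sigma=\emptyset$, so suppose for these parts that $\Sigma\ne\emptyset$. Then $\partial M\ne T$.

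Stability on a piece depends only on the conjugacy classes of the piece and of the representation. By Lemmas \ref{tree} and \ref{stable}(1), the representations which are stable on every piece form an open, $\Aut(G)$-invariant subset of $R(M)$. They are irreducible, since there is a non-abelian piece. This proves (1). Part (2) follows from Sullivan's Theorem and Thurston's Subgroup Theorem.

For (3), apply the Hyperbolization Theorem to the pared manifold of Lemma \ref{curve}. We obtain a geometrically finite $[\rho]\in AH(M)$ whose parabolic elements are the toroidal elements and the conjugates of non-trivial powers of $\gamma$. The latter lie in no piece, so $\rho$ is stable on every piece by the Subgroup Theorem. Since $\gamma$ is not toroidal, Sullivan's Theorem shows that $[\rho]\notin{\rm int}(AH(M))$.

Part (4) follows from (3) unless $\partial M=T$. In that case $\Sigma=\emptyset$, so $W(M)$ contains the class of the trivial representation.
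\end{proof}

\section{Proof of Main Theorem}\label{proof}

In view of Proposition \ref{structure of W}, the following proposition completes the proof of Theorem \ref{main}.

\begin{prop}
\label{prop disc on W}
Let $M$ be as in Theorem \ref{main}. Then the action of $\Out(G)$ on $W(M)$ is properly discontinuous.
\end{prop}

\begin{proof}
If $\Sigma=\emptyset$, then $\Out(G)$ is finite. So assume that $\Sigma\ne\emptyset$, and suppose that some compact subset of $W(M)$ meets infinitely many of its translates. Passing to a subsequence and lifting to $R(M)$, we obtain $\rho_n\to\rho$, $\alpha_n$, $g_n$ and $\sigma_n$ as in Lemma \ref{vertex}, with the $\alpha_n$ pairwise distinct in $\Out(G)$.

Apply that lemma to one non-abelian piece from each conjugacy class. After passing to a subsequence, the restrictions of $\alpha_n$ and $\alpha_1$ to any one of these pieces differ by an inner automorphism of $G$. The same then holds on every conjugate piece. Replace $\alpha_n$ by $\alpha_n\circ\alpha_1^{-1}$ and $\sigma_n$ by $\sigma_n\circ\alpha_1^{-1}$. Since $\alpha_1$ permutes the pieces, for every non-abelian vertex $v$ there is now $c_n(v)\in G$ with
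$$\alpha_n|_{G_v}=\ad(c_n(v))|_{G_v}.$$
This element is unique, because $G_v$ has trivial centralizer.

Fix a non-abelian vertex $v_0$. Composing $\alpha_n$ with an inner automorphism, and adjusting $g_n$ as before, we may assume that $c_n(v_0)=1$. If $x\in G$ and $y\in G_{v_0}$, then $\alpha_n(xyx^{-1})=\alpha_n(x)\,y\,\alpha_n(x)^{-1}$, so uniqueness gives
\begin{equation}
\label{recover}
\alpha_n(x)=c_n(xv_0)\,x.
\end{equation}

We claim that if $v$ and $w$ are neighbors, then
$$z_n=c_n(v)^{-1}c_n(w)$$
takes finitely many values. (These ratios are the familiar twists of a graph of groups, see Levitt \cite{levitt}.) Let $Z$ be an abelian piece meeting both $G_v$ and $G_w$ non-trivially. It is the centralizer of an element of $G_v$, and also of an element of $G_w$. Hence
$$c_n(v)\,Z\,c_n(v)^{-1}=\alpha_n(Z)=c_n(w)\,Z\,c_n(w)^{-1}.$$
So $z_n$ normalizes $Z$, and therefore $z_n\in Z$.

Next put $k_n(v)=g_n\rho_n(c_n(v))$. On $G_v$ we have $\sigma_n=k_n(v)\rho_nk_n(v)^{-1}$, so $\{k_n(v)\}$ is bounded by Lemma \ref{stable}(3). Likewise $\{k_n(w)\}$ is bounded, and hence so is
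$$\rho_n(z_n)=k_n(v)^{-1}k_n(w).$$
The claim now follows from Lemma \ref{stable}(2).

Every non-abelian vertex $v$ is joined to $v_0$ by a finite chain of neighbors, so $\{c_n(v)\}$ takes finitely many values. By \eqref{recover}, so does $\{\alpha_n(x)\}$ for each $x\in G$. Since $G$ is finitely generated, there are only finitely many distinct $\alpha_n$, which is a contradiction.
\end{proof}

\noindent
{\bf Remark:}
The same proof gives a larger domain when $\Sigma\ne\emptyset$. Call a non-abelian piece $V$ {\em rigid} if the maps $\alpha|_V$, for $\alpha\in\Aut(G)$, are finite in number up to inner automorphisms of $G$. For such a piece the conclusion of Lemma \ref{vertex} is automatic, and Lemma \ref{stable}(3) uses only the irreducibility of $\rho|_V$. So the action remains properly discontinuous on the open invariant set of representations which are irreducible on the rigid pieces and stable on the others.

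Like the domain in \cite{canary-magid}, this set contains every $[\rho]\in AH(M)$ whose parabolic elements are all toroidal. Indeed, the non-abelian pieces coming from $\overline{M-\Sigma}$ are rigid \cite[Lemma 10.1.7]{CM}, and the remaining ones are free. By the Tameness and Covering Theorems \cite{agol,calegari-gabai,cover}, a finitely generated, geometrically infinite subgroup of $\rho(G)$ contains a finite index subgroup of the group of an end. Here that is a closed surface group, so $\rho$ is geometrically finite on every free piece. These deeper results play no part in the proof of Theorem \ref{main}.

\end{document}
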